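# The Explicit Capacity of Quantum Storage with Erasure-Prone Entanglement Assistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum message is stored in $N$ storage nodes with the help of $N_B$ entanglement assistance (EA) nodes. It must be recoverable from any $K$ storage nodes together with any $K_B$ EA nodes. For storage nodes of equal size, Sun and Jafar (2025) determined the capacity except for an intermediate range of EA sizes in the regime $2K<N$, $K_B<N_B<2K_B$. In this paper, we obtain the capacity in closed form throughout this regime, which settles the remaining case. We then allow the storage nodes to have arbitrary sizes. For $N\ge 3K$, we characterize the capacity by an explicit finite set of linear inequalities and show that this set contains no redundancy. The method follows Guo and Yeung's treatment of symmetric multilevel diversity coding: an allocation problem is solved in closed form, and a subset entropy inequality is proved for only those weights that the solution selects.

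## I. Introduction

*Entanglement-assisted quantum codes* were introduced by Brun, Devetak, and Hsieh [1]. The encoder of such a code holds one half of an entangled state prepared in advance, and the decoder holds the other half. The decoder's half is usually assumed to be free of errors.

Here we consider a storage system in which this assumption is dropped. The decoder's half is kept in $N_B$ EA nodes of size $\lambda$, and the encoder writes to $N$ storage nodes. Nodes of both kinds may be erased. The capacity is the largest size of a message that can be recovered from any $K$ storage nodes and any $K_B$ EA nodes.

For EA that is never erased, Grassl [2] observed that teleportation combined with a classical code violates the Singleton bound of [1] when most storage nodes are lost. Grassl, Huber, and Winter [3] then found the correct bounds. Lai and Brun [4] studied codes with imperfect entanglement. Sun and Jafar studied storage nodes of unequal sizes without EA in [5], and formulated the present problem in [6]. For storage nodes of equal size, they determined the capacity with one exception. It was left open for an intermediate range of $\lambda$ when a strict majority of the storage nodes and a strict nonzero minority of the EA nodes are erased. The smallest such system is $(N,K,N_B,K_B)=(3,1,3,2)$. We know of no later work that closes this range.

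There are two difficulties.

1. Entanglement serves two purposes in this regime. It teleports the message, and it enlarges the classical capacity of the storage nodes. Erasures of EA nodes affect these two uses differently, and a converse must account for both.
2. When the storage nodes have unequal sizes, a bound cannot be averaged over all permutations of the nodes without loss. Every weighting of the nodes gives a candidate inequality, and there are uncountably many weightings.

The second difficulty also arises in symmetric multilevel diversity coding (SMDC) [7]. Guo and Yeung [8] overcame it by solving the underlying linear program through a threshold rule. This leaves finitely many weightings, for which a simple subset entropy inequality suffices. We carry this idea over, with coherent information taking the place of entropy.

Our main contributions are the following.

1. We determine the capacity for storage nodes of equal size whenever $2K<N$ and $N_B<2K_B$. Together with [6], this gives the capacity for all parameters.
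2. For storage nodes of arbitrary sizes and $N\ge3K$, we give the capacity in closed form. It is described by $K(N-2K-1)+3$ inequalities, none of which is redundant.
3. We prove a weighted subset entropy inequality for quantum states, which yields the converse for unequal sizes.

Section II formulates the problem and recalls existing results. Section III solves the allocation problem, and Section IV states the capacity theorems. Section V proves achievability, and Section VI proves the converse. Section VII concludes the paper. The component codes and a table of inequalities are in the appendices.

## II. Problem Formulation and Existing Results

### A. Problem Formulation

Let $[n]=\{1,\dots,n\}$. The storage nodes $Q_1,\dots,Q_N$ have sizes $0\le R_1\le\dots\le R_N$, and each of the EA nodes $B_1,\dots,B_{N_B}$ has size $\lambda$. For $\mathcal U\subseteq[N]$, write $Q_{\mathcal U}=(Q_i:i\in\mathcal U)$ and $R(\mathcal U)=\sum_{i\in\mathcal U}R_i$. Let $\Sigma(n)=R([n])$ and $R_0=0$.

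A code for a message of size $m$ consists of a prime power $q$, a scale $\nu>0$, and the following.

- A message $Q_0$ with $\log_q\dim Q_0=\nu m$, maximally entangled with a reference system $Z$.
- Maximally entangled pairs $A_jB_j$, $j\in[N_B]$, with $\log_q\dim B_j\le\nu\lambda$. These pairs and $ZQ_0$ are in a product state.
- An encoding channel from $Q_0A_1\cdots A_{N_B}$ to $Q_1\cdots Q_N$, with $\log_q\dim Q_i\le\nu R_i$.
- For all $\mathcal U\subseteq[N]$ and $\mathcal V\subseteq[N_B]$ with $|\mathcal U|=K$ and $|\mathcal V|=K_B$, a decoding channel on $Q_{\mathcal U}B_{\mathcal V}$ that restores the state of $ZQ_0$ exactly.

The *capacity* $C$ is the supremum of $m$ over all codes. Entropies are measured in units of $\nu\log q$.

Throughout the paper, we assume that
$$2K<N,\qquad N_B<2K_B .$$
Let $e=N_B-K_B$ be the number of erased EA nodes, so that $K_B-e=2K_B-N_B\ge1$. With a message size $m$ we associate
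$$\theta=\frac{m}{K_B-e},\qquad D=2K_B\theta,\qquad \kappa=N_B(\lambda-\theta).\tag{1}$$
We call $D$ the *load* and $\kappa$ the *surplus entanglement*. They satisfy
$$m+N_B\lambda=D+\kappa.\tag{2}$$

### B. Existing Results

We use the following standard facts about the von Neumann entropy of disjoint systems $X,Y,W$ [9], [10]:
$$H(X|YW)\le H(X|Y),\tag{3}$$
$$H(X|Y)+H(X|W)\ge0,\tag{4}$$
$$|H(X|Y)|\le H(X)\le\log\dim X.\tag{5}$$
Inequality (4) is equivalent to
$$I(X;Y)+I(X;W)\le2H(X).\tag{6}$$

We also use Han's inequality [11] in the following form. Let $c$ be a supermodular function on the subsets of a finite set, with $c(\emptyset)=0$. Let $\bar c(k)$ be its average over the subsets of size $k$. The increments $\bar c(k+1)-\bar c(k)$ are nondecreasing by supermodularity, so $\bar c$ is convex and $\bar c(k)/k$ is nondecreasing.

For $N_B=K_B=1$ and $R_1=\dots=R_N=1$, the capacity is [3]
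$$\min\Big\{\lambda,\ \frac{K(N-2K+\lambda)}{2N-3K},\ K\Big\}.$$
For $e\ge1$ and equal sizes, the capacity for small and for large $\lambda$ is due to [6]. We claim no novelty in those cases. Our proofs cover them in both directions and do not rely on [3] or [6].

In [8], a *$K$-resolution* of a weight vector $w_1\ge\dots\ge w_N\ge0$ is a fractional packing of $K$-subsets of $[N]$ under $\mathbf w$. The largest total weight of such a packing is shown there to be
$$\min_{0\le j<K}\frac1{K-j}\sum_{i>j}w_i.$$
An optimal packing places the first $j$ nodes in every subset and spreads the remaining $K-j$ places over the other nodes. The same threshold structure governs Sections III and VI below.

## III. Optimal Resolution of the Storage Nodes

We divide each storage node into three parts. The first carries an EA quantum code, the second carries classical symbols by superdense coding, and the third carries classical symbols directly.

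**Definition 1.** A *resolution* of $(R_1,\dots,R_N)$ is a pair $(\ell,\mathbf s)$ with $0\le\ell\le R_K$ and $0\le s_i\le(R_i-\ell)^+$. Let
$$p_i=\min(R_i,\ell),\qquad v_i=R_i-p_i+s_i.$$
The *value* and the *cost* of the resolution are, respectively,
$$2\sum_{i\le K}p_i+\min_{|\mathcal U|=K}\sum_{i\in\mathcal U}v_i
\qquad\text{and}\qquad
(N-K)\ell-\sum_{i\le K}p_i+\sum_{i=1}^Ns_i.$$

The cost is nonnegative because $2K<N$. We seek the least cost at which a given value can be attained.

For $n\in[N]$, let $u_n=(n-N+2K)^+$, and define
$$b_n=\lfloor u_n/2\rfloor,\qquad h_n=\lceil u_n/2\rceil,\qquad
\Gamma(n)=\Sigma(n)+\Sigma(b_n)+\Sigma(h_n).$$
For $N\ge3K$, let
$$\mathcal G=\{(0,K)\}\cup\{(j,n):0\le j<K<n\le N-2K+2j\}.$$
With each pair $(j,n)$ we associate the inequality
$$\frac{D-2\Sigma(j)}{K-j}\le\frac{\kappa+\Gamma(n)-2\Sigma(j)}{n-j}.\tag{7}$$
For $n=K$, it reads $D\le\kappa+\Sigma(K)$ for every $j<K$. This is why $\mathcal G$ contains only one pair with $n=K$.

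**Theorem 1.** *Let $N\ge3K$, $\kappa\ge0$, and $0\le D<2\Sigma(K)$. If (7) holds for all $(j,n)\in\mathcal G$, then some resolution has value at least $D$ and cost at most $\kappa$.*

*Proof.* Let $D_1=\sum_{i\le K}\min(2R_i,R_K)$ and $\tau_i(T)=\min\{R_i,(T-R_i)^+\}$. We consider two cases.

*Case a): $D\le D_1$.* If $D\le\Sigma(K)$, take $\ell=0$ and $\mathbf s=\mathbf 0$. Otherwise take $\ell=0$ and
$$s_i=\frac{D-\Sigma(K)}{D_1-\Sigma(K)}\,\tau_i(R_K).$$
Then $s_i=0$ for $i\ge K$ and $\sum_is_i=D-\Sigma(K)$. Also, $v_i\le R_K$ for $i\le K$ and $v_i\ge R_K$ for $i>K$. Hence the value is $D$. The cost is $D-\Sigma(K)$, which is at most $\kappa$ by (7) for $(0,K)$.

*Case b): $D_1<D<2\Sigma(K)$.* Choose $T\in(R_K,2R_K)$ such that $\sum_{i\le K}\min(2R_i,T)=D$. Let $j$ be the number of indices $i$ with $2R_i\le T$. Then $j<K$ and
$$T=\frac{D-2\Sigma(j)}{K-j}.\tag{8}$$

Let $n$ be the largest index with $R_n+R_{h_n}\le T$. Since $N\ge3K$, we have $h_K=0$, and so $n\ge K$. Since $h_n\le K\le n$, we have $2R_{h_n}\le T$, and so $h_n\le j$. Thus
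$$K\le n\le N-2K+2j\le N-2,$$
and (7) holds for $(j,n)$ by hypothesis. Now set
$$\ell=\max\{R_{h_n},\,T-R_{n+1}\},\qquad s_i=(\tau_i(T)-\ell)^+ .$$
The choice of $n$ and the inequality $R_{n+1}\ge R_K>T/2$ give
$$R_n\le T-\ell\le R_{n+1},\qquad R_{h_n}\le\ell\le R_{h_{n+1}},\qquad\ell\le T/2.\tag{9}$$
In particular, $(\ell,\mathbf s)$ is a resolution.

We first bound its value. If $R_i\le\ell$, then $2p_i+v_i=2R_i$. Otherwise $2p_i+v_i\ge R_i+\tau_i(T)\ge\min(2R_i,T)$. In both cases,
$$v_i\ge\min(2R_i,T)-2p_i=\big(\min(2R_i,T)-2\ell\big)^+ .$$
The right side is nondecreasing in $i$. Hence the value is at least $\sum_{i\le K}\min(2R_i,T)=D$.

We next compute its cost. Let $\Sigma^*(x)=\sum_{i=1}^N(x-R_i)^+$. By checking the four intervals for $R_i$ determined by $\ell\le T/2\le T-\ell$, we find
$$s_i=(\ell-R_i)^++(T-\ell-R_i)^+-(T-2R_i)^+ .$$
Also $\sum_{i\le K}p_i=K\ell-\Sigma^*(\ell)$. The cost is therefore
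$$(N-2K)\ell+2\Sigma^*(\ell)+\Sigma^*(T-\ell)-2\Sigma^*(T/2).\tag{10}$$

If $n<N-2K$, then $h_{n+1}=0$, and (9) gives $\ell=0$. If $n\ge N-2K$, then $h_{n+1}=b_n+1$ and $n=N-2K+b_n+h_n$. In either case $(N-2K+b_n+h_n-n)\ell=0$, and (9) gives
$$\Sigma^*(\ell)=b_n\ell-\Sigma(b_n)=h_n\ell-\Sigma(h_n),\qquad
\Sigma^*(T-\ell)=n(T-\ell)-\Sigma(n).$$
Moreover, $2\Sigma^*(T/2)=jT-2\Sigma(j)$. Substituting into (10), the cost equals
$$(n-j)T-\Gamma(n)+2\Sigma(j).\tag{11}$$
By (7) and (8), this is at most $\kappa$. ∎

**Remark 1.** The index $j$ is the counterpart of the threshold in [8]. The first $j$ nodes are used to their full superdense capacity $2R_i$, and every other node is raised to at least the common level $T$. The converse in Section VI shows that the resolution above is optimal.

## IV. The Minimum Sufficient Set of Inequalities

The first theorem of this section settles the case left open in [6].

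**Theorem 2.** *Let $2K<N$, $N_B<2K_B$, and $R_1=\dots=R_N=1$. Then*
$$C=(2K_B-N_B)\min\left\{\lambda,\ \frac{K(N-2K+N_B\lambda)}{2K_B(N-2K)+KN_B},\ \frac K{K_B}\right\}.$$

In terms of (1), the three terms of the minimum correspond to
$$\kappa\ge0,\qquad D\le K+\frac{K\kappa}{N-2K},\qquad D\le2K.\tag{12}$$
The middle term is the smallest when
$$\frac K{2K_B}\le\lambda\le\frac K{K_B}+\frac{N-2K}{N_B}.$$
For example, the system $(3,1,3,2)$ has capacity $\min\{\lambda,(1+3\lambda)/7,1/2\}$.

The next theorem allows arbitrary sizes.

**Theorem 3.** *Let $N\ge3K$, $N_B<2K_B$, and $0\le R_1\le\dots\le R_N$. Then $C$ is the largest $m$ for which*
$$\kappa\ge0,\qquad D\le2\Sigma(K),\qquad\text{and (7) holds for all }(j,n)\in\mathcal G.\tag{13}$$
*Equivalently,*
$$C=(2K_B-N_B)\min\left\{\lambda,\ \frac{\Sigma(K)}{K_B},\ \min_{(j,n)\in\mathcal G}\frac{2(n-K)\Sigma(j)+(K-j)\big(N_B\lambda+\Gamma(n)\big)}{2K_B(n-j)+N_B(K-j)}\right\}.$$

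Theorems 2 and 3 are proved in Sections V and VI. Since $|\mathcal G|=K(N-2K-1)+1$, there are $K(N-2K-1)+3$ inequalities in (13). All of them are needed.

**Theorem 4.** *Regard (13) as a system of inequalities in $(R_1,\dots,R_N,D,\kappa)$ on the domain $0\le R_1\le\dots\le R_N$, $D\ge0$. Then none of them is implied by the others.*

*Proof.* Let all sizes be positive. Taking $\kappa$ large shows that $D\le2\Sigma(K)$ is needed. Taking $D=0$ and $\kappa$ slightly negative shows that $\kappa\ge0$ is needed.

Fix $(j,n)\in\mathcal G$. Choose strictly increasing positive sizes that are close to $0$ for $i\le j$, close to $1$ for $j<i\le n$, and close to $3$ for $i>n$. Choose $T$ close to $3/2$. Define $D$ by (8), and let $\kappa$ equal (11).

Case b) of the proof of Theorem 1 then selects this pair $(j,n)$ and constructs a resolution of value at least $D$ and cost $\kappa$. By Lemma 1 below and the converse of Theorem 3 with $N_B=K_B=1$, the point $(R_1,\dots,R_N,D,\kappa)$ satisfies (13). It satisfies (7) for $(j,n)$ with equality.

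The sizes and $T$ range over an open set, so this inequality defines a facet of the full-dimensional polyhedron (13). Distinct pairs in $\mathcal G$ define distinct hyperplanes. Indeed, $n$ is the largest index of a size that appears in (7), and for $n>K$ the ratio $(K-j)/(n-j)$ determines $j$. Hence the inequality cannot be removed. ∎

## V. Achievability

Call a code *ordinary* if it has a single EA node that is never erased. We work with real sizes, and "achievable" allows an arbitrarily small loss in the message size. All quantities may be approximated by rationals and then made integers by the choice of $\nu$. We take $q$ larger than every code length that occurs.

**Lemma 1.** *If a resolution has value at least $D$ and cost at most $\kappa$, then a message of size $D/2$ is achievable by an ordinary code with EA of size $D/2+\kappa$.*

*Proof.* Appendix A gives, for $k\le L$, an ordinary code that stores $k$ qudits in $L$ nodes of one qudit each. It uses $L-k$ entangled pairs and is decodable from any $k$ nodes.

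Let $p_0=0$. For $\beta=0,\dots,K-1$, use $p_{\beta+1}-p_\beta$ copies of this code on nodes $\beta+1,\dots,N$, with $L=N-\beta$ and $k=K-\beta$. Any $K$ storage nodes include at least $K-\beta$ of these nodes. Together the copies occupy $p_i$ of node $i$, store $\sum_{i\le K}p_i$ qudits, and use $(N-K)\ell$ pairs.

In node $i$, apply superdense coding [12] to $s_i$ of the remaining qudits, and write one classical symbol in each of the others. This uses $s_i$ pairs, and node $i$ then holds $v_i$ classical symbols. A Reed–Solomon code delivers
$$V=\min_{|\mathcal U|=K}\sum_{i\in\mathcal U}v_i$$
symbols to every decoder. As in [2], use these symbols and $V/2$ further pairs to teleport [13] another $V/2$ qudits.

The message size is half the value of the resolution, and the number of pairs exceeds the message size by the cost. If the value exceeds $D$, scale the whole code down. ∎

The next lemma protects against erasures of EA nodes. Placing some shares of a quantum code in the pre-shared entanglement is an idea used by Lai and Brun [4].

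**Lemma 2.** *Let $D$ and $\kappa$ be given by (1). If some resolution has value at least $D$ and cost at most $\kappa$, then $m$ is achievable.*

*Proof.* Fix $\mathcal J\subseteq[N_B]$ with $|\mathcal J|=K_B$. Encode the message, of size $(K_B-e)\theta$, into $N_B$ shares of size $\theta$ such that any $K_B$ shares recover it. By Appendix A, this can be done so that for each $j\notin\mathcal J$, share $j$ is already held by EA node $j$. The encoder holds the other $K_B$ shares.

For each $j\in\mathcal J$, store share $j$ with the code of Lemma 1 scaled by $1/K_B$, drawing the entanglement from EA node $j$. This takes $R_i/K_B$ of storage node $i$ and $\theta+\kappa/K_B$ of EA node $j$.

A decoder with $K$ storage nodes and the EA nodes in $\mathcal V$ obtains share $j$ for every $j\in\mathcal V$. It therefore recovers the message.

Finally, divide the message equally among all choices of $\mathcal J$. Each EA node then needs size
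$$\theta+\frac{K_B}{N_B}\cdot\frac\kappa{K_B}=\lambda.\qquad∎$$

*Proof of achievability in Theorems 2 and 3.* For equal sizes and $0\le\ell\le1$, the resolution $(\ell,\mathbf 0)$ has value $K+K\ell$ and cost $(N-2K)\ell$. If (12) holds, take $\ell=(D/K-1)^+$ and apply Lemma 2.

For Theorem 3, decreasing $m$ decreases $D$ and increases $\kappa$. Hence every $m$ strictly below the stated capacity satisfies the hypotheses of Theorem 1, and Lemma 2 applies. ∎

## VI. Subset Entropy Inequality

Fix a code for a message of size $m$, and consider the state after encoding. We treat the reference system and all the EA nodes as a single system
$$\Omega=ZB_1\cdots B_{N_B}.$$
For $\mathcal U\subseteq[N]$, let
$$\phi(\mathcal U)=I(\Omega;Q_{\mathcal U}),\qquad c(\mathcal U)=-H(Q_{\mathcal U}|\Omega).$$
For disjoint sets, write $c(\mathcal M|\mathcal U)=c(\mathcal M\cup\mathcal U)-c(\mathcal U)$. By (3), the coherent information $c$ is supermodular and $\phi$ is nondecreasing. By (5), for disjoint $\mathcal U$ and $\mathcal W$,
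$$\phi(\mathcal U)\le R(\mathcal U)+c(\mathcal U),\qquad
c(\mathcal W|\mathcal U)\le R(\mathcal W),\qquad
\phi(\mathcal U\cup\mathcal W)\le\phi(\mathcal U)+2R(\mathcal W).\tag{14}$$

The following lemma reduces the problem to constraints on two levels of subsets of the storage nodes.

**Lemma 3.** *We have $\phi(\mathcal U)\ge D$ if $|\mathcal U|\ge K$, and $\phi(\mathcal U)\le D+2\kappa$ if $|\mathcal U|\le N-K$.*

*Proof.* For the first claim, we may assume $|\mathcal U|=K$. Let $\sigma$ be a permutation of $[N_B]$, and let $B^y=B_{\sigma(1)}\cdots B_{\sigma(y)}$. Exact recovery and data processing give
$$I(Z;Q_{\mathcal U}B^{K_B})=2m.$$
Since $2K<N$, the nodes outside $Q_{\mathcal U}B^e$ also suffice for decoding. Then (6) gives $I(Z;Q_{\mathcal U}B^e)=0$. By the chain rule,
$$2m=\sum_{y=e+1}^{K_B}I(Z;B_{\sigma(y)}\,|\,Q_{\mathcal U}B^{y-1})
\le\sum_{y=e+1}^{K_B}I(B_{\sigma(y)};ZQ_{\mathcal U}B^{y-1}).\tag{15}$$

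Let $\psi_y$ be the average of $I(B_{\sigma(y)};ZQ_{\mathcal U}B^{y-1})$ over all $\sigma$. It is nonnegative, and it is nondecreasing in $y$ by (3). By (15), the mean of $\psi_{e+1},\dots,\psi_{K_B}$ is at least $2\theta$. Hence the mean of the $K_B$ numbers $\psi_{e+1},\dots,\psi_{N_B}$ is also at least $2\theta$.

The encoder does not act on $Z,B_1,\dots,B_{N_B}$, so these systems remain in a product state. Therefore
$$\phi(\mathcal U)=I(Z;Q_{\mathcal U})+\sum_{y=1}^{N_B}\psi_y\ge2K_B\theta=D.$$

For the second claim, (2) gives $H(\Omega)\le m+N_B\lambda=D+\kappa$. The complement of $\mathcal U$ has at least $K$ elements. By (6) and the first claim,
$$\phi(\mathcal U)\le2H(\Omega)-\phi([N]\setminus\mathcal U)\le D+2\kappa.\qquad∎$$

The next lemma bounds coherent information by the surplus entanglement. The use of (4) on a middle block of nodes follows Grassl, Huber, and Winter [3].

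**Lemma 4.** *Let $\mathcal U,\mathcal U',\mathcal M\subseteq[N]$ be disjoint, with $|\mathcal U|=K$. Let $\mathcal W\subseteq\mathcal U\cup\mathcal M$ satisfy $|\mathcal M|-|\mathcal W|\le N-2K$. Then*
$$c(\mathcal M|\mathcal U)+c(\mathcal M|\mathcal U')\le2\kappa+2R(\mathcal W).$$

*Proof.* By (4), we have $H(Q_{\mathcal M}|Q_{\mathcal U})\ge-H(Q_{\mathcal M}|Q_{\mathcal U'}\Omega)=c(\mathcal M|\mathcal U')$. Thus
$$\phi(\mathcal U\cup\mathcal M)-\phi(\mathcal U)=H(Q_{\mathcal M}|Q_{\mathcal U})+c(\mathcal M|\mathcal U)\ge c(\mathcal M|\mathcal U')+c(\mathcal M|\mathcal U).$$
The set $(\mathcal U\cup\mathcal M)\setminus\mathcal W$ has at most $N-K$ elements. By (14) and Lemma 3,
$$\phi(\mathcal U\cup\mathcal M)\le D+2\kappa+2R(\mathcal W),\qquad\phi(\mathcal U)\ge D.$$
Combining these inequalities proves the lemma. ∎

By Theorem 1, we need a subset entropy inequality only for the pairs $(j,n)$. The corresponding $K$-resolution places the first $j$ nodes in every subset and spreads the remaining places evenly over nodes $j+1,\dots,n$.

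**Theorem 5 (Subset entropy inequality).** *Let $0\le h\le j<K\le n\le N$ and $\rho=(K-j)/(n-j)$. Let $\mathcal S$ be the union of $[j]$ and a uniformly random $(K-j)$-subset of $[n]\setminus[j]$. Then*
$$\mathbb E\,\phi(\mathcal S)\le2\Sigma(j)+\rho\big[\Sigma(n)+\Sigma(h)-2\Sigma(j)+c([n]\setminus[h])\big].$$

*Proof.* Let $\mathcal F=[j]\setminus[h]$, $\mathcal T=[n]\setminus[j]$, and $\mathcal T'=\mathcal S\cap\mathcal T$. By (14),
$$c(\mathcal S)\le\Sigma(h)+c(\mathcal F|\mathcal T')+c(\mathcal T').$$
Han's inequality gives $\mathbb E\,c(\mathcal T')\le\rho\,c(\mathcal T)$. Supermodularity, (14), and $\rho\le1$ give
$$c(\mathcal F|\mathcal T')\le c(\mathcal F|\mathcal T)\le\rho\,c(\mathcal F|\mathcal T)+(1-\rho)R(\mathcal F).$$
Since $\mathcal F\cup\mathcal T=[n]\setminus[h]$, it follows that
$$\mathbb E\,c(\mathcal S)\le\Sigma(j)+\rho\big[\Sigma(h)-\Sigma(j)+c([n]\setminus[h])\big].$$
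Add $\mathbb E\,R(\mathcal S)=\Sigma(j)+\rho[\Sigma(n)-\Sigma(j)]$ and use the first inequality in (14). ∎

*Proof of the converse in Theorems 2 and 3.* Since $K\le N-K$, both claims of Lemma 3 apply to $[K]$. This gives $\kappa\ge0$. Together with (14), it also gives $D\le\phi([K])\le2\Sigma(K)$. It remains to prove the middle inequality of (12) and the inequalities (7).

*i) Equal sizes.* Let $(\mathcal U,\mathcal M,\mathcal U')$ be a uniformly random partition of $[N]$ into sets of sizes $K$, $N-2K$, and $K$. Averaging Lemma 4 with $\mathcal W=\emptyset$ gives
$$\bar c(N-K)-\bar c(K)\le\kappa.$$
Since $\bar c$ is convex and $\bar c(0)=0$,
$$\frac{\bar c(K)}K\le\frac{\bar c(N-K)-\bar c(K)}{N-2K}\le\frac\kappa{N-2K}.$$
By Lemma 3 and (14), we have $D\le K+\bar c(K)$. This proves (12), and hence Theorem 2.

*ii) Arbitrary sizes.* Fix $(j,n)\in\mathcal G$. Then $b_n\le h_n\le j<K$. Let $\mathcal M=[n]\setminus[h_n]$ and $\mathcal W=[b_n]$, so that
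$$|\mathcal M|-|\mathcal W|=n-u_n\le N-2K.$$
The complement of $\mathcal M$ contains $\mathcal W$ and has at least $2K-b_n\ge K$ elements. We can therefore choose a $K$-set $\mathcal U\supseteq\mathcal W$ disjoint from $\mathcal M$.

Apply Lemma 4 with $\mathcal U'=\emptyset$. Since $c(\mathcal M|\mathcal U)\ge c(\mathcal M)$, we obtain
$$c(\mathcal M)\le\kappa+\Sigma(b_n).$$
Lemma 3 and Theorem 5 with $h=h_n$ now give
$$D\le\mathbb E\,\phi(\mathcal S)\le2\Sigma(j)+\frac{K-j}{n-j}\big[\kappa+\Gamma(n)-2\Sigma(j)\big].$$
This is (7), and Theorem 3 is proved. ∎

## VII. Conclusion and Remarks

We determined the capacity of quantum storage with erasure-prone EA in the regime left open in [6]. Erasures of EA nodes enter the answer only through the change of variables (1). The load is inflated by the factor $K_B/(2K_B-N_B)$, while the surplus entanglement of all $N_B$ nodes counts in full. For $N\ge3K$, the closed-form resolution extends the result to storage nodes of arbitrary sizes and identifies exactly which inequalities are needed.

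We have not determined the capacity for unequal storage sizes when $2K<N<3K$. Lemmas 1–4 and Theorem 5 remain valid there, but we do not know whether the resulting bounds meet. EA nodes of unequal sizes are also left for future work.

## Appendix A: The Component Codes

Both codes are polynomial codes of the standard kind (cf. [14]). They are decoded by the same argument.

Suppose that the basis state $|\mathbf a\rangle$ is encoded as the uniform superposition of the words $\mathbf x(\mathbf a,\mathbf z)$ over all $\mathbf z$. Split each word into a kept part $\mathbf x'$ and a lost part $\mathbf x''$. Suppose that the maps
$$(\mathbf a,\mathbf z)\mapsto\mathbf x'\qquad\text{and}\qquad(\mathbf a,\mathbf z)\mapsto(\mathbf a,\mathbf x'')\tag{16}$$
are both bijections. The decoder applies the permutation $\mathbf x'\mapsto(\mathbf a,\mathbf x'')$. Up to normalization, the state becomes $|\mathbf a\rangle\otimes\sum_{\mathbf w}|\mathbf w\rangle|\mathbf w\rangle$. The second factor does not depend on $\mathbf a$, so every superposition is recovered exactly.

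For $\mathbf a\in\mathbb F_q^k$ and $\mathbf z\in\mathbb F_q^r$, let
$$P(x)=\sum_{i=0}^{k-1}a_ix^i+x^k\sum_{i=0}^{r-1}z_ix^i .$$
We evaluate $P$ at distinct nonzero points. It is determined by any $k+r$ of its values, by $\mathbf a$ and any $r$ values, and by $\mathbf z$ and any $k$ values.

*The code in Lemma 1.* Let $r=L-k$. The shared state is proportional to $\sum_{\mathbf z}|\mathbf z\rangle_A|\mathbf z\rangle_B$. The encoder applies the permutation that maps $(\mathbf a,\mathbf z)$ to $L$ values of $P$, and stores one value in each node. The kept part consists of $k$ values and the copy of $\mathbf z$ in $B$. The lost part consists of $r$ values. Both maps in (16) are bijections.

*The code in Lemma 2.* Let $k=K_B-e$ and $r=e$. The shares are $N_B$ values of $P$. The kept part consists of $K_B$ values and the lost part of $e$ values, so both maps in (16) are bijections.

To encode, index the superposition by the vector $\mathbf w$ of the $e$ values outside $\mathcal J$. For fixed $\mathbf a$, this vector is in bijection with $\mathbf z$. The EA nodes outside $\mathcal J$ supply the state $\sum_{\mathbf w}|\mathbf w\rangle_A|\mathbf w\rangle_B$. The encoder applies the permutation that maps $(\mathbf a,\mathbf w)$ to the $K_B$ values indexed by $\mathcal J$.

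## Appendix B: Table of Non-Redundant Inequalities

The table lists (7) for small systems. In each case, (13) also contains $\kappa\ge0$ and $D\le2\Sigma(K)$.

| $(N,K)$ | $(j,n)$ | Inequality |
|---|---|---|
| $(3,1)$ | $(0,1)$ | $D\le\kappa+R_1$ |
| $(4,1)$ | $(0,1)$ | $D\le\kappa+R_1$ |
| | $(0,2)$ | $2D\le\kappa+R_1+R_2$ |
| $(6,2)$ | $(0,2)$ | $D\le\kappa+R_1+R_2$ |
| | $(1,3)$ | $2D\le\kappa+4R_1+R_2+R_3$ |
| | $(1,4)$ | $3D\le\kappa+7R_1+R_2+R_3+R_4$ |
| $(7,2)$ | $(0,2)$ | $D\le\kappa+R_1+R_2$ |
| | $(0,3)$ | $3D\le2(\kappa+R_1+R_2+R_3)$ |
| | $(1,3)$ | $2D\le\kappa+3R_1+R_2+R_3$ |
| | $(1,4)$ | $3D\le\kappa+6R_1+R_2+R_3+R_4$ |
| | $(1,5)$ | $4D\le\kappa+9R_1+R_2+R_3+R_4+R_5$ |
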